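\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem \ref{thm:main}}
\newtheorem*{cora}{Corollary \ref{cor:double}}
\newtheorem*{thmb}{Theorem \ref{thm:kahler}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Cohomological rigidity up to finite ambiguity]{The simplicial wedge construction and the cohomological rigidity of toric manifolds up to finite ambiguity}
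\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahri, Bendersky, Cohen and Gitler associated to a toric manifold $M$ an infinite family of toric manifolds $M(J)$, and asked for invariants which tell the members of such families apart. It is shown here that the integral cohomology ring of $M(J)$ determines the pair $(M,J)$ up to finitely many possibilities as soon as all entries of $J$ are at least three. For smooth complete toric varieties, two suffices. These thresholds depend neither on $M$ nor on its dimension, and the finite ambiguity cannot be removed. A second theorem concerns all symplectic toric manifolds: only finitely many of them share a cohomology ring and a symplectic class. This removes the hypotheses on Chern classes from a theorem of Borisov and McDuff.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A toric manifold $M^{2n}$, in the sense of Davis and Januszkiewicz \cite{dj}, is specified by a simplicial sphere $K$ on $m$ vertices, dual to the boundary of a simple polytope, together with a characteristic map $\lambda$. A smooth complete toric variety is specified by the same kind of data, read from its fan. In both cases, a sequence of positive integers $J=(j_1,\dots,j_m)$ determines a new manifold $M(J)$ of the same kind, lying over the iterated simplicial wedge $K(J)$ \cite{bbcg, ewald, cp}. By \cite[Theorem 4.2]{bbcg},
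\begin{equation}\label{eqn:ring}
H^*(M(J))\;\cong\;\Z[v_1,\dots,v_m]\big/(I_K^J+L_M).
\end{equation}
Here $L_M$ is generated by the linear forms given by the rows of $\lambda$, and $I_K^J$ by the monomials $\prod_{i\in P}v_i^{j_i}$, where $P$ runs over the minimal non-faces of $K$.

The paper \cite{bbcg} ends by asking for invariants which detect diffeomorphic or homotopy equivalent manifolds among the $M(J)$. Behind this stands the cohomological rigidity problem of Masuda and Suh \cite{ms}, which asks whether the cohomology ring classifies toric manifolds up to diffeomorphism. Fu, Gong, Ivanov and Li \cite{fgil} have recently shown that it does not, even up to homotopy equivalence. It is natural to ask next whether the failure is \emph{finite}. This paper gives an affirmative answer in two general settings, in every dimension and with no restriction on the combinatorics of $K$.

The first is the setting of \cite{bbcg}. Write $J\geq c$ when every entry of $J$ is at least $c$. Two toric manifolds are called \emph{equivalent} if they are homeomorphic equivariantly, up to an automorphism of the torus.

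\begin{thma}
Let $H$ be a graded ring.
\begin{enumerate}
\item Up to equivalence, there are only finitely many pairs $(M,J)$ with $M$ a toric manifold, $J\geq3$ and $H^*(M(J))\cong H$.
\item Up to isomorphism, there are only finitely many pairs $(M,J)$ with $M$ a smooth complete toric variety, $J\geq2$ and $H^*(M(J))\cong H$.
\end{enumerate}
In either case, these $M(J)$ fall into finitely many diffeomorphism types, and their cohomology rings have finite automorphism groups.
\end{thma}

The sequence $J=(2,\dots,2)$ gives the doubling operation studied in \cite{ustinovsky}. In this case the theorem is a statement about an arbitrary toric variety.

\begin{cora}
A smooth complete toric variety is determined, up to finitely many isomorphism classes, by the graded ring obtained from the presentation of its cohomology by squaring the Stanley--Reisner monomials.
\end{cora}

This lies between two known facts. The ordinary cohomology ring is shared by infinitely many varieties, already for Hirzebruch surfaces. The equivariant cohomology algebra, which may be regarded as the limit $J\to\infty$, determines the variety by a theorem of Masuda \cite{masuda}. The examples of Section \ref{sec:examples} show that no constant sequence $J$ determines every variety uniquely.

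In the second setting, no wedge is taken. A K\"ahler class is recorded along with the ring.

\begin{thmb}
Let $H$ be a graded ring and $\omega\in H^2\otimes\R$. Up to isomorphism, there are only finitely many pairs $(X,\varphi)$ in which $X$ is a smooth projective toric variety and $\varphi\colon H^*(X)\to H$ is a graded ring isomorphism taking a K\"ahler class to $\omega$.
\end{thmb}

By Delzant's theorem \cite{delzant}, it follows that only finitely many compact symplectic toric manifolds have a given cohomology ring and symplectic class. So the symplectic cohomological rigidity question of \cite{pt} has an affirmative answer up to finite ambiguity. The examples of \cite{fgil} show that the ambiguity is real.

Earlier positive results on rigidity concern particular combinatorial types. Among them are Bott manifolds \cite{cmm, chj}, two-stage generalized Bott manifolds \cite{cms}, manifolds over Pogorelov polytopes \cite{bempp}, and toric Fano manifolds of small dimension or large Picard number \cite{hkm, choi}. The finiteness theorems closest to those above prescribe characteristic classes as well as the ring. Wiemeler \cite{wiemeler} showed that certain toric manifolds are determined up to finite ambiguity by the ring and the first Pontryagin class. McDuff \cite{mcduff}, using an idea of Borisov, proved the conclusion of Theorem \ref{thm:kahler} when $c_1$ and $c_2$ are prescribed too. The use of the Hodge index theorem in Section \ref{sec:kahler} is taken from that argument. For an integral class $\omega$, the finiteness of the set of varieties follows also from \cite{lz}.

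The proof of Theorem \ref{thm:main} runs as follows. Infinitely many manifolds with one cohomology ring would produce an algebraic family of presentations of that ring. The derivative of a relation $\prod v_i^{j_i}$ along the family is divisible by $\prod v_i^{j_i-1}$, and Poincar\'e duality permits this factor to be cancelled. What remains has degree so low that most other relations cannot contribute to it. This forces a sum of squares of the generators to be constant, and so the generators are bounded.

The limits of these results should be stated. Theorem \ref{thm:main} compares $M(J)$ with other manifolds $M'(J')$ in the same range, and not with arbitrary toric manifolds. No explicit bounds are obtained. The question whether the ring alone determines an arbitrary toric manifold up to finitely many diffeomorphism types is not settled here.

\begin{rem}
Cohomology has integer coefficients. In a symmetric algebra $\Sym(L)$, the elements of $L$ are given degree one.
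\end{rem}

\section{The manifolds $M(J)$ in terms of weights}\label{sec:weights}

Throughout, $K$ is a simplicial $(n-1)$-sphere with vertex set $[m]=\{1,\dots,m\}$, where $n\geq1$. Its maximal simplices are called \emph{facets}. Each vertex is missed by some facet, and belongs to some minimal non-face. To compare different characteristic maps inside one ring, it is convenient to pass to their Gale duals.

\begin{defin}
Let $L$ be a lattice of rank $r=m-n$. A \emph{weight system} over $K$ is a sequence $w=(w_1,\dots,w_m)\in L^m$ such that $\{w_i : i\notin\sigma\}$ is a basis of $L$ for every facet $\sigma$. A \emph{complex weight system} is defined in the same way, with the vector space $L_\C=L\otimes\C$ in place of $L$.
\end{defin}

Every weight $w_i$ of a weight system is a primitive vector, since it belongs to a basis.

A characteristic map with columns $\lambda_1,\dots,\lambda_m\in\Z^n$ gives an exact sequence
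\begin{equation}\label{eqn:gale}
0\longrightarrow\Hom(\Z^n,\Z)\longrightarrow\Z^m\longrightarrow L\longrightarrow0,
\qquad u\longmapsto\big(u(\lambda_1),\dots,u(\lambda_m)\big).
\end{equation}
Here $L=H^2(M)$, and the images $w_i$ of the standard basis vectors form a weight system. Conversely, a weight system determines $\lambda$ up to $GL(n,\Z)$. So $K$ and $w$ determine $M$ up to equivalence \cite[Proposition 1.8]{dj}. Call $w$ \emph{algebraic} if the simplices of $K$ and the vectors $\lambda_i$ define a complete fan. In that case, $K$ and $w$ determine the toric variety.

For $S\subseteq[m]$ and a sequence $J$ of non-negative integers, put
$$
w_S=\prod_{i\in S}w_i,\qquad w_S^J=\prod_{i\in S}w_i^{j_i},\qquad w^J=w_{[m]}^J .
$$
These are elements of $\Sym(L_\C)$, and are regarded also as polynomial functions on $\Hom(L,\C)$. Define
$$
I_J(w)=\big(w_P^J : P \text{ a minimal non-face of }K\big),\qquad
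R_J(w)=\Sym(L_\C)/I_J(w).
$$
For $J\geq1$, the isomorphism \eqref{eqn:ring} identifies $R_J(w)$ with $H^*(M(J))\otimes\C$, and $L$ with $H^2(M(J))$. For a toric variety which is not projective, the same presentation follows from the Danilov--Jurkiewicz theorem. The real dimension of $M(J)$ is $2(d(J)-r)$, where $d(J)=j_1+\dots+j_m$.

\section{A cancellation lemma}\label{sec:cancel}

It will be necessary to allow some entries of $J$ to vanish. Call a sequence $J$ of non-negative integers \emph{admissible} if $Z(J)=\{i : j_i=0\}$ is a simplex of $K$, possibly empty.

For admissible $J$, let $K(J)$ be the complex on $j_i$ copies of each vertex $i$, in which a set $F$ is a simplex when
$$
\{i : \text{all copies of $i$ belong to }F\}\in K .
$$
For $J\geq1$ this is the iterated wedge of \cite{bbcg}, and is a sphere. In general it is the link of a simplex in such a wedge, and so it is a homology sphere. Its facets are obtained by choosing a facet $\sigma\supseteq Z(J)$ of $K$ and omitting one copy of each $i\notin\sigma$.

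\begin{lem}\label{lem:duality}
Let $w$ be a complex weight system and $J$ an admissible sequence. Then $R_J(w)$ is a Poincar\'e duality algebra whose dimension does not depend on $w$. For each facet $\sigma\supseteq Z(J)$, its top degree is spanned by
$$
\mu_J=\prod_{i\in\sigma}w_i^{j_i}\prod_{i\notin\sigma}w_i^{j_i-1}.
$$
\end{lem}

\begin{proof}
Send each copy of $i$ to $w_i$. This presents $R_J(w)$ as the quotient of the face ring $\C[K(J)]$ by $d(J)-r$ linear forms. They are a system of parameters, because the complement of each facet of $K(J)$ is sent to a basis of $L_\C$. The face ring of a homology sphere is Gorenstein, and its quotient by a linear system of parameters is a Poincar\'e duality algebra whose Hilbert function is the $h$-vector \cite[Chapter II]{stanley}. The top degree is spanned by the monomials of the facets. Monomials of adjacent facets are non-zero multiples of each other, so none of them vanishes. One of them is $\mu_J$.
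\end{proof}

The next lemma is an algebraic form of the injectivity of the Gysin map of a facial submanifold.

\begin{lem}\label{lem:cancel}
Let $w$ be a complex weight system, and let $J'$ and $J$ be admissible, with $j_i'\leq j_i$ for all $i$. For $g\in\Sym(L_\C)$,
$$
w^{J-J'}g\in I_J(w)\quad\text{if and only if}\quad g\in I_{J'}(w).
$$
\end{lem}

\begin{proof}
Since $w_P^J$ divides $w^{J-J'}w_P^{J'}$, multiplication by $w^{J-J'}$ defines a map of $\Sym(L_\C)$-modules $R_{J'}(w)\to R_J(w)$. For a facet $\sigma\supseteq Z(J')$, it takes $\mu_{J'}$ to $\mu_J\neq0$. Every non-zero ideal of a Poincar\'e duality algebra contains the top degree. So the map is injective.
\end{proof}

\section{Infinite families of weight systems}\label{sec:families}

Fix $K$, $L$, a sequence $J\geq2$ and a homogeneous ideal $I\subset\Sym(L_\C)$. Suppose that $\cS$ is an \emph{infinite} set of weight systems, all satisfying $I_J(w)=I$. The consequences of this assumption are drawn here, and contradicted in the next two sections.

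The complex weight systems form a Zariski open subset of $L_\C^m$. The Zariski closure of $\cS$ in this subset has an irreducible component $\cX$ of positive dimension. Replace $\cS$ by $\cS\cap\cX$, which is dense in $\cX$. For $w\in\cX$, each $w_P^J$ lies in $I$, since this is a closed condition. So $I_J(w)\subseteq I$, and the dimension count of Lemma \ref{lem:duality} gives
\begin{equation}\label{eqn:constant}
I_J(w)=I\qquad\text{for all }w\in\cX .
\end{equation}

Call a vertex $i$ \emph{fixed} if $w_i$ is constant on $\cX$, and let $\Pi$ be the set of fixed vertices. Since $\cX$ has positive dimension, $\Pi\neq[m]$. As $\cX$ is irreducible, a polynomial map on $\cX$ which takes finitely many values on $\cS$ is constant. In particular, a vertex $i$ is fixed if $w_i$ is bounded on $\cS$.

\begin{prop}\label{prop:variation}
Let $P$ be a minimal non-face, written as a disjoint union $P=A\cup C$ with $A\subseteq\Pi$ and $C\neq\varnothing$. Let $\fa\subset\Sym(L_\C)$ be a homogeneous ideal which contains $w_{Q\setminus P}^J$, for every $w\in\cX$ and every minimal non-face $Q\neq P$ satisfying
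\begin{equation}\label{eqn:small}
|Q\cap C|+2\,|Q\setminus P|\;\leq\;|C| .
\end{equation}
Then the classes of the polynomials $w_C^J$, for $w\in\cX$, all lie on one line through the origin of $\Sym(L_\C)/\fa$.
\end{prop}

\begin{proof}
Let $w(t)$ be a holomorphic arc in $\cX$, with $w(0)=w$ and velocity $\dot w$ at $t=0$. Let $J'$ be equal to $0$ on $A$, to $1$ on $C$, and to $J$ elsewhere. This sequence is admissible, as $A$ is a proper subset of $P$. The weights in $A$ do not move, so
$$
\frac{d}{dt}\Big|_{t=0}w(t)_P^J=w^{J-J'}\phi,\qquad\text{where}\quad
\phi=\sum_{i\in C}j_i\,\dot w_i\,w_{C\setminus\{i\}} .
$$
By \eqref{eqn:constant}, the left side belongs to $I=I_J(w)$. So $\phi\in I_{J'}(w)$, by Lemma \ref{lem:cancel}.

The polynomial $\phi$ is homogeneous of degree $|C|$. The ideal $I_{J'}(w)$ is generated by $w_C$ and by the products $w_{Q\cap C}\,w_{Q\setminus P}^J$ for minimal non-faces $Q\neq P$. Since $J\geq2$, such a product has degree greater than $|C|$ unless \eqref{eqn:small} holds. Hence $\phi\equiv c\,w_C$ modulo $\fa$, for some $c\in\C$. Multiplying by $\prod_{i\in C}w_i^{j_i-1}$ gives
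$$
\frac{d}{dt}\Big|_{t=0}w(t)_C^J\;\equiv\;c\,w_C^J\pmod{\fa}.
$$

Consider the smooth points of $\cX$ at which $w_C^J\notin\fa$. If there are none, then $w_C^J\in\fa$ on all of $\cX$. Otherwise they form a connected dense subset, on which the line spanned by $w_C^J$ modulo $\fa$ has zero derivative. This line is therefore constant.
\end{proof}

Notice that $Q\setminus P$ is non-empty for distinct minimal non-faces $P$ and $Q$. So \eqref{eqn:small} implies the strict inequality
\begin{equation}\label{eqn:strict}
|Q\setminus A|=|Q\cap C|+|Q\setminus P|<|C| .
\end{equation}

\begin{cor}\label{cor:fixed}
The set $\Pi$ is not empty. Moreover, a vertex which is not adjacent to some fixed vertex is itself fixed.
\end{cor}

\begin{proof}
For the first assertion, take $P$ to be a minimal non-face of least cardinality, and $A=\varnothing$. For the second, let $b$ be fixed and $a$ not adjacent to $b$, and take $P=\{a,b\}$ and $A=\{b\}$. In both cases, no $Q\neq P$ satisfies \eqref{eqn:strict}. So Proposition \ref{prop:variation} applies with $\fa=0$. By unique factorization, each $w_i$ with $i\in C$ is confined to finitely many lines. On $\cS$ it is a primitive vector, so it takes finitely many values there.
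\end{proof}

\section{Finite ambiguity for toric manifolds}\label{sec:three}

\begin{thm}\label{thm:three}
Fix $K$, $L$, $I$ and a sequence $J\geq3$. Only finitely many weight systems $w\in L^m$ over $K$ satisfy $I_J(w)=I$.
\end{thm}

\begin{proof}
Suppose not, and adopt the notation of Section \ref{sec:families}. Among the minimal non-faces not contained in $\Pi$, choose $P$ so that $C=P\setminus\Pi$ is as small as possible. Put $A=P\cap\Pi$. If $Q\neq P$ satisfies \eqref{eqn:small}, then $|Q\setminus\Pi|<|C|$ by \eqref{eqn:strict}, and so $Q\subseteq\Pi$.

Choose $\tau\subseteq\Pi\setminus P$ maximal subject to $\tau\cup A\in K$, and put
$$
T=\Pi\setminus(P\cup\tau).
$$
A non-face $Q\subseteq\Pi$ is not contained in $\tau\cup A$, so it meets $T$. Since $J\geq3$, Proposition \ref{prop:variation} applies with the ideal
$$
\fa=(w_b^3 : b\in T).
$$
This ideal does not depend on $w$, because $T\subseteq\Pi$.

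Now let $k\in C$. The set $\tau\cup A\cup(C\setminus\{k\})$ contains no minimal non-face lying in $\Pi$, because $\tau\cup A\in K$. It contains no other minimal non-face, because it has fewer than $|C|$ vertices outside $\Pi$. So it is contained in a facet $\sigma$. This facet misses $k$, as $P\notin K$, and it misses $T$, by the maximality of $\tau$. Hence, for $w\in\cS$, the weight $w_k$ and the weights $w_b$ with $b\in T$ are part of a basis of $L$. In other words, the image $\overline w_k$ of $w_k$ in the lattice
$$
\overline L=L/\langle w_b : b\in T\rangle
$$
is primitive.

Fix $w^0\in\cS$. The polynomial $(w^0)_C^J$ is not in $\fa$, since its image in $\Sym(\overline L_\C)$ is not zero. So for each $w\in\cS$ there is a scalar $c(w)$ with
\begin{equation}\label{eqn:congruence}
w_C^J\equiv c(w)\,(w^0)_C^J\pmod{\fa}.
\end{equation}
Unique factorization in $\Sym(\overline L_\C)$ confines each primitive vector $\overline w_k$, $k\in C$, to a finite set. Therefore $\overline w_k$ is constant on $\cX$, and $c(w)=1$.

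Choose $e\in\Hom(\overline L,\Z)\subseteq\Hom(L,\Z)$ with $e(w_k^0)\neq0$ for every $k\in C$. Then $e(w_k)=e(w_k^0)$ for all $w\in\cS$. The elements of $\fa$ vanish to order at least three at $e$. By \eqref{eqn:congruence}, the functions $\log|w_C^J|$ on $\Hom(L,\R)$ all have the same Hessian at $e$. That is, the quadratic form
$$
\sum_{k\in C}\frac{j_k}{e(w_k^0)^2}\;w_k^2
$$
is the same for all $w\in\cS$. Its coefficients are positive, so each $w_k$ with $k\in C$ is bounded on $\cS$. These vertices are then fixed, which is a contradiction.
\end{proof}

\section{The doubles of toric varieties}\label{sec:two}

When some entries of $J$ equal two, the ideal $\fa$ used above no longer controls all second derivatives. The missing information is recovered from the geometry of the fan.

\begin{thm}\label{thm:two}
Fix $K$, $L$, $I$ and a sequence $J\geq2$. Only finitely many algebraic weight systems $w\in L^m$ over $K$ satisfy $I_J(w)=I$.
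\end{thm}

\begin{proof}
The proof is by induction on $n$. Suppose that there are infinitely many, and form $\cS$, $\cX$ and $\Pi$ from them as in Section \ref{sec:families}. Put $U=[m]\setminus\Pi\neq\varnothing$. By Corollary \ref{cor:fixed}, the set $\Pi$ is not empty, and every vertex of $U$ is adjacent to every vertex of $\Pi$. For $n=1$, the complex $K$ has no edges and this is already a contradiction. Assume that $n\geq2$, and fix $w^0\in\cS$.

\medskip
\noindent\emph{Step 1: restriction to a divisor.}
For $b\in\Pi$, let $G_b\subseteq L$ be spanned by the weights $w_a$ of the vertices $a\neq b$ not adjacent to $b$. These vertices are fixed, so $G_b$ does not depend on $w\in\cS$. By \eqref{eqn:gale}, the images in $L/G_b$ of the weights of the neighbours of $b$ form the weight system $\overline w$ of the toric divisor corresponding to $b$. This is an algebraic weight system over the link of $b$, and its fan has dimension $n-1$.

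Let $J'$ be equal to $0$ at $b$, to $1$ at the vertices $a$ above, and to $J$ at the neighbours of $b$. Then $w^{J-J'}$ involves fixed weights only. By Lemma \ref{lem:cancel}, the ideal $I_{J'}(w)$ is independent of $w\in\cS$. It contains $G_b$, because each $\{a,b\}$ is a minimal non-face. Its image in $\Sym\big((L/G_b)_\C\big)$ is the ideal attached to $\overline w$ and to the restriction of $J$ to the link.

By induction, $\overline w$ takes finitely many values on $\cS$, and so it is constant. Consequently,
\begin{equation}\label{eqn:lambda}
w_k-w_k^0\;\in\;\Lambda=\bigcap_{b\in\Pi}G_b\qquad\text{for all }k\in U\text{ and }w\in\cS .
\end{equation}
In particular, $\Lambda\neq0$.

\medskip
\noindent\emph{Step 2: the fan is divided by a hyperplane.}
Consider the fan of $w^0$, with ray generators $\lambda_i$, and let $V\subseteq\R^n$ be spanned by the $\lambda_k$ with $k\in U$. Take $0\neq f\in\Lambda$, and write $f=\sum_{a\in\Pi}\psi_aw_a$. Let $\psi$ be the function on $\R^n$ which is linear on each cone, takes the value $\psi_a$ at $\lambda_a$ for $a\in\Pi$, and vanishes at $\lambda_k$ for $k\in U$. By \eqref{eqn:gale}, $\psi$ is not linear, since $f\neq0$.

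For $b\in\Pi$, the relation $f\in G_b$ means that $\psi$ agrees with a linear form $u_b$ on the star of $b$. Every vertex of $U$ is adjacent to $b$, so $u_b$ vanishes on $V$. If all the $u_b$ were zero, then $\psi$ would be zero. So $V\neq\R^n$, and hence each maximal cone has a vertex in $\Pi$.

A wall across which $\psi$ bends has no vertex in $\Pi$, and so it lies in $V$. Such a wall exists. It follows that $V$ is a hyperplane, and that $\psi$ is given on the two sides of $V$ by two distinct linear forms vanishing on $V$. Thus $\psi$ is not linear near any point of $V$. Therefore $V$ is a union of cones, and contains no $\lambda_b$ with $b\in\Pi$. The cones in $V$ form a complete fan of dimension $n-1$, whose complex is the full subcomplex $K_U$.

Let $u$ be a linear form with kernel $V$ and integer coefficients. Split $\Pi=\Pi_+\cup\Pi_-$ according to the sign of $u(\lambda_b)$, and put $c_b=|u(\lambda_b)|$. By \eqref{eqn:gale},
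\begin{equation}\label{eqn:relation}
f_0=\sum_{b\in\Pi_+}c_bw_b=\sum_{b\in\Pi_-}c_bw_b ,
\end{equation}
and up to a scalar, this is the only linear relation among the fixed weights. The description of $\psi$ shows that $f$ is a multiple of $f_0$. Since $f$ was arbitrary, \eqref{eqn:lambda} becomes
\begin{equation}\label{eqn:gamma}
w_k=w_k^0+\gamma_k(w)f_0,\qquad k\in U,\quad w\in\cS,
\end{equation}
with $\gamma_k(w)\in\Q$.

\medskip
\noindent\emph{Step 3: a sum of squares.}
The sphere $K_U$ has a minimal non-face. Choose one, $P$, of least cardinality, and take $A=\varnothing$ and $C=P$. By \eqref{eqn:strict}, every $Q\neq P$ satisfying \eqref{eqn:small} meets $\Pi$.

Let $\Pi'$ be the union of those sets among $\Pi_+$ and $\Pi_-$ which have at least two elements. If one of these two sets is a singleton $\{b\}$, then every cone in $V$ spans a cone together with $\lambda_b$. In that case, no minimal non-face meets $\Pi$ in exactly $\{b\}$. So a minimal non-face which meets $\Pi$ either meets $\Pi'$, or has at least two vertices in $\Pi$. Proposition \ref{prop:variation} therefore applies with
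$$
\fa=(w_b^2 : b\in\Pi')+(w_b : b\in\Pi)^3 .
$$

Since the fan in $V$ is complete, there is a relation $\sum_{k\in U}e_k\lambda_k=0$ with positive integer coefficients. It defines $e\in\Hom(L,\Z)$ with $e(w_b)=0$ for $b\in\Pi$ and $e(w_k^0)=e_k$ for $k\in U$. By \eqref{eqn:gamma}, $e(w_k)=e_k$ for all $w\in\cS$. The elements of $\fa$ vanish at $e$, while the polynomials $w_P^J$ all have the same non-zero value there. Hence
\begin{equation}\label{eqn:second}
w_P^J\equiv(w^0)_P^J\pmod{\fa}.
\end{equation}

Choose one vertex in each of $\Pi_+$ and $\Pi_-$. Since \eqref{eqn:relation} is the only relation among the fixed weights, there is $y\in\Hom(L,\Q)$ with $y(w_b)=1/c_b$ at the two chosen vertices, and $y(w_b)=0$ at the other vertices of $\Pi$. Construct $y'$ in the same way, making a different choice in each of $\Pi_+$ and $\Pi_-$ whenever that is possible. Then
$$
y(f_0)=y'(f_0)=1,\qquad y(w_b)\,y'(w_b)=0\quad\text{for }b\in\Pi' .
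$$
So for every $g\in\fa$, the functions $g$, $\partial_yg$, $\partial_{y'}g$ and $\partial_y\partial_{y'}g$ vanish at $e$. By \eqref{eqn:second}, the value of $-\partial_y\partial_{y'}\log w_P^J$ at $e$ is independent of $w\in\cS$. This value is
$$
\sum_{k\in P}\frac{j_k}{e_k^2}\,\big(y(w_k^0)+\gamma_k(w)\big)\big(y'(w_k^0)+\gamma_k(w)\big).
$$
As a polynomial in the $\gamma_k(w)$, it has positive definite quadratic part. So the $\gamma_k(w)$ with $k\in P$ are bounded on $\cS$, and the vertices of $P$ are fixed. This contradicts $P\subseteq U$.
\end{proof}

The main result follows from the last two theorems.

\begin{thm}\label{thm:main}
Let $H$ be a graded ring.
\begin{enumerate}
\item Up to equivalence, there are only finitely many pairs $(M,J)$ with $M$ a toric manifold, $J\geq3$ and $H^*(M(J))\cong H$.
\item Up to isomorphism, there are only finitely many pairs $(M,J)$ with $M$ a smooth complete toric variety, $J\geq2$ and $H^*(M(J))\cong H$.
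\end{enumerate}
In either case, these $M(J)$ fall into finitely many diffeomorphism types, and their cohomology rings have finite automorphism groups.
\end{thm}

\begin{proof}
Put $L=H^2$, and let $I$ be the kernel of $\Sym(L_\C)\to H\otimes\C$. The ring determines $r$ and the dimension $2(d(J)-r)$. So it determines $d(J)$, and $m\leq d(J)$. This leaves finitely many possibilities for $K$ and $J$.

Fix one of them. An isomorphism $H^*(M(J))\to H$ carries the weights of $M$ to a weight system $w\in L^m$ with $I_J(w)=I$. By Theorem \ref{thm:three} or Theorem \ref{thm:two}, there are finitely many such $w$. Each determines $M$, and hence $M(J)$, up to equivalence in case (1) and up to isomorphism in case (2). Equivalent toric manifolds are diffeomorphic \cite[Theorem 1.1]{wiemeler}.

Finally, the automorphism group of $H$ permutes this finite set of weight systems. It acts freely, because the weights generate $H$.
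\end{proof}

\begin{cor}\label{cor:double}
A smooth complete toric variety is determined, up to finitely many isomorphism classes, by the graded ring obtained from the presentation of its cohomology by squaring the Stanley--Reisner monomials.
\end{cor}

\begin{proof}
By \eqref{eqn:ring}, this ring is $H^*(M(2,\dots,2))$.
\end{proof}

\section{Examples}\label{sec:examples}

The examples below show the extent to which Theorem \ref{thm:main} is sharp. They are projective bundles over projective spaces, whose topology is studied in \cite{cms} and whose toric structures are studied in \cite{fanoe}.

For a sequence of integers $a=(a_1,\dots,a_s)$, let $M_a$ be the toric variety with weights
$$
x,\quad x,\quad y+a_1x,\quad\dots,\quad y+a_sx
$$
in $L=\Z x\oplus\Z y$. Its minimal non-faces consist of the first two vertices, and of the last $s$. It is a $\C P^{s-1}$-bundle over $\C P^1$.

\begin{exm}
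The hypothesis on $J$ cannot be omitted. Take $a=(c,-c)$ and $J=(1,1,j,j)$. Then
$$
H^*(M_a(J))=\Z[x,y]\big/\big(x^2,(y^2-c^2x^2)^j\big)=\Z[x,y]\big/(x^2,y^{2j})
$$
for every $c$. The Hirzebruch surfaces $M_a$ with $c\geq0$ are pairwise non-isomorphic.
\end{exm}

\begin{exm}
No constant sequence $J=(j,\dots,j)$ removes the ambiguity. The ring
$$
H^*(M_a(J))=\Z[x,y]\Big/\Big(x^{2j},\ \prod_{i=1}^s(y+a_ix)^j\Big)
$$
depends only on the power sums of $a$ in degrees $1,\dots,2j-1$. On the other hand, an equivalence between $M_a$ and $M_{a'}$ preserves the minimal non-faces, and matches the weights up to sign. For $s\geq3$, this forces $a'$ to arise from $\pm a$ by a translation and a permutation.

There are at least $N^{s-1}/s!$ multisets of size $s$ in $\{0,\dots,N\}$ which contain $0$. Their power sums take $O(N^{j(2j-1)})$ values. So for $s>j(2j-1)+1$, a single ring is shared by arbitrarily many $M_a(J)$ with the $M_a$ pairwise inequivalent. For $j=2$, one pair is given by $a=(0,4,7,11)$ and $a'=(1,2,9,10)$.
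\end{exm}

\section{K\"ahler classes}\label{sec:kahler}

In this section, $X$ is a smooth projective toric variety of complex dimension $n$. Its ray generators are $\lambda_i\in\Z^n$, and $w_i\in H^2(X)$ are the classes of the corresponding divisors. A K\"ahler class $\alpha$ has a moment polytope
$$
\Delta=\{p\in\R^n : \langle\lambda_i,p\rangle\geq-h_i\ \text{ for all }i\},
$$
with facets $F_i$. Volumes in rational affine subspaces are normalized by the lattice. Then \cite[Chapter 5]{fulton}
$$
\alpha^n=n!\vol\Delta,\qquad w_i\,\alpha^{n-1}=(n-1)!\vol F_i .
$$
For $n\geq2$ and $x\in H^2(X)\otimes\R$, put
$$
\deg_\alpha x=\frac{x\,\alpha^{n-1}}{\alpha^n},\qquad
N_\alpha(x)=2(\deg_\alpha x)^2-\frac{x^2\alpha^{n-2}}{\alpha^n}.
$$
Both are defined by the ring and $\alpha$ alone. By the Hodge index theorem, $N_\alpha$ is positive definite.

\begin{thm}\label{thm:kahler}
Let $H$ be a graded ring and $\omega\in H^2\otimes\R$. Up to isomorphism, there are only finitely many pairs $(X,\varphi)$ in which $X$ is a smooth projective toric variety and $\varphi\colon H^*(X)\to H$ is a graded ring isomorphism taking a K\"ahler class to $\omega$.
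\end{thm}

\begin{proof}
It may be assumed that such a pair exists and that $n\geq2$. The ring determines $n$, the number of rays and the volume $v=\vol\Delta$. Identify $H^*(X)$ with $H$ by $\varphi$. A class with $x^2\omega^{n-2}\geq0$ satisfies $N_\omega(x)\leq2(\deg_\omega x)^2$. Since $H^2$ is a lattice, this has two consequences.
\begin{enumerate}
\item[(a)] There is $\varepsilon>0$ such that $|\deg_\omega x|\geq\varepsilon$ for every non-zero $x\in H^2$ with $x^2\omega^{n-2}\geq0$.
\item[(b)] Only finitely many such $x$ have $|\deg_\omega x|$ below a given bound.
\end{enumerate}
Here the sign of a class of top degree is taken relative to $\omega^n$. All constants below depend only on $H$ and $\omega$.

\medskip
\noindent\emph{Step 1: the shape of the polytope.}
For a primitive vector $u\in\Z^n$, consider the class
$$
f_u=\sum_i\max\{\langle\lambda_i,u\rangle,0\}\,w_i=\sum_i\max\{-\langle\lambda_i,u\rangle,0\}\,w_i .
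$$
The two divisors displayed are effective and have no common component. So $f_u^2\,\omega^{n-2}\geq0$.

Let $\pi\colon\R^n\to\R^n/\R u$ be the projection. The facets with $\langle\lambda_i,u\rangle>0$ project to a subdivision of $\pi\Delta$, and $\pi$ multiplies the volume of $F_i$ by $\langle\lambda_i,u\rangle$. Hence
$$
\deg_\omega f_u=\frac{\vol\pi\Delta}{n\,v}>0 .
$$
Let $\ell_u$ be the largest number $t$ with $tu\in\Delta-\Delta$. The length of the fibres of $\Delta\to\pi\Delta$ is a non-negative concave function with maximum $\ell_u$, so its average is at least $\ell_u/n$. Therefore $\deg_\omega f_u\leq1/\ell_u$. By (a), $1/\ell_u\geq\varepsilon$.

Thus the first successive minimum of the symmetric convex body $B=\Delta-\Delta$ is at least $\varepsilon$. Minkowski's first theorem bounds $\vol B$ above. Since $\vol B\geq v$, his second theorem bounds all the successive minima of $B$ above, and so a bounded multiple of $B$ contains a basis of $\Z^n$ \cite[Chapter VIII]{cassels}. Use this basis as coordinates. Then $B$ contains a ball of fixed radius about the origin. Having bounded volume, it also lies in such a ball.

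Translate $\Delta$ so that its centroid is the origin. Then $-\Delta\subseteq n\Delta$, so that $\Delta\subseteq B\subseteq(n+1)\Delta$. It follows that there are constants $0<\rho<R$ with
\begin{equation}\label{eqn:round}
\{p : |p|\leq\rho\}\;\subseteq\;\Delta\;\subseteq\;\{p : |p|\leq R\}.
\end{equation}
In particular, $h_i\geq\rho\,|\lambda_i|$.

\medskip
\noindent\emph{Step 2: the fan.}
Suppose that there is an infinite sequence of pairwise non-isomorphic pairs, with coordinates chosen as in Step 1. After passing to a subsequence, the underlying simplicial complex is constant, and each $\lambda_i$ is either constant or tends to infinity.

Let $\sigma$ be a maximal cone and $p$ the corresponding vertex of $\Delta$. If $y=\sum_{i\in\sigma}y_i\lambda_i$ lies in $\sigma$ and $|y|\leq1/R$, then \eqref{eqn:round} gives
$$
\sum_{i\in\sigma}y_ih_i=-\langle y,p\rangle\leq1 .
$$
The generators of $\sigma$ are a lattice basis, so
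$$
\vol\big(\sigma\cap\{y : |y|\leq1/R\}\big)\;\leq\;\frac{1}{n!\prod_{i\in\sigma}h_i}\;\leq\;\frac{1}{n!\,\rho^n\prod_{i\in\sigma}|\lambda_i|}.
$$
This tends to zero unless all the generators of $\sigma$ are constant. Hence the maximal cones with constant generators cover the ball of radius $1/R$, up to a set of measure zero. Their union is closed, so they cover $\R^n$, and there are no other maximal cones. The fan is therefore the same for all terms of the subsequence.

\medskip
\noindent\emph{Step 3: the isomorphism.}
For this fixed variety $X$, choose integral nef classes $\beta_1,\dots,\beta_r$ which span $H^2(X)\otimes\Q$. By \eqref{eqn:round}, the volumes of the facets $F_i$ are bounded along the subsequence. So the numbers $\deg_\omega\varphi(\beta_s)$ are bounded. Also $\varphi(\beta_s)^2\omega^{n-2}\geq0$, as $\beta_s$ is nef. By (b), there are finitely many possibilities for the classes $\varphi(\beta_s)$, and hence for $\varphi$. This is a contradiction.
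\end{proof}

A compact symplectic toric manifold is determined by its fan and its symplectic class \cite{delzant}. This gives the symplectic form of the theorem.

\begin{cor}\label{cor:symplectic}
Up to equivariant symplectomorphism and automorphisms of the torus, only finitely many compact symplectic toric manifolds have a given cohomology ring and symplectic class. Moreover, the ring and the class leave only finitely many possibilities for the total Chern class. \hfill$\square$
\end{cor}

\begin{rem}
Finiteness cannot be improved to uniqueness here, even up to homotopy equivalence. In \cite{fgil}, a projective toric threefold $Y$ is given, with classes $u,v\in H^2(Y)$ satisfying $uv=0$, such that the projective bundles $P_{u-v}$ and $P_{u+v}$ are not homotopy equivalent. Their cohomology rings are
$$
H^*(Y)[z]\big/\big(z(z+u-v)\big)\qquad\text{and}\qquad H^*(Y)[z]\big/\big(z(z+u+v)\big).
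$$
The substitution $z\mapsto z+v$ is an isomorphism from the first to the second. For $\beta$ sufficiently ample on $Y$, it takes the K\"ahler class $z+\beta$ to a K\"ahler class.
\end{rem}

\section{Consequences for nests}\label{sec:nests}

A \emph{nest} is a chain of manifolds $M=M(J_0)\subset M(J_1)\subset\cdots$, in which $J_0=(1,\dots,1)$ and each sequence arises from the one before by increasing a single entry by one \cite[Section 12]{bbcg}. Call a member $M(J)$ of a nest \emph{deep} if $J\geq3$, or if $M$ is a smooth complete toric variety and $J\geq2$. All members after a deep one are deep. Theorem \ref{thm:main} answers the question at the end of \cite{bbcg}, up to finite ambiguity, for the deep members of all nests at once.

\begin{cor}
Consider all nests, over all initial manifolds $M$. Each homotopy type occurs as a deep member $M(J)$ for only finitely many pairs $(M,J)$, counted up to equivalence. The cohomology ring \eqref{eqn:ring} distinguishes these pairs from all but finitely many others. \hfill$\square$
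\end{cor}

\noindent\textbf{Problem.} Decide whether every graded ring is the cohomology ring of only finitely many diffeomorphism types of toric manifolds. As a first case, decide whether Theorem \ref{thm:main} extends to all toric manifolds whose cohomology rings have no quadratic relations.

\end{document}
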